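\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}
\title{Sharp bounds on the spectral index of inflationary back-reaction in Relativistic Quantum Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the spectral index of the energy density fluctuations produced by the geometrical field $\theta$ of Relativistic Quantum Geometry when the equation of state varies during inflation. The index is an exact integral over the changes of the equation of state, with a window function that is positive and uniformly bounded. This gives inequalities that hold at each wavenumber, with optimal constants and without slow roll. They reduce to the known relation $p=1+2/(1-n_s)$ for a power-law expansion, and they show that the spectrum is red whenever the equation of state moves monotonically away from $-1$. The same results hold for primordial gravitons.
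\end{abstract}
\maketitle

\section{Introduction}

During inflation \cite{infl}, vacuum fluctuations are stretched beyond the Hubble radius, and the tilt of their spectrum keeps a record of the expansion. Relativistic Quantum Geometry (RQG) \cite{RB} describes the back-reaction on the metric by means of a geometrical scalar field $\theta$. Bellini \cite{B} studied this field for a scale factor $a\propto t^p$ and related the index of the density fluctuations to the expansion by
\begin{equation}\label{old}
p=1+\frac{2}{1-n_s};
\end{equation}
see also \cite{MAB}. The same relation is familiar for gravitons \cite{pl}. It requires a constant equation of state, and formulae of this kind can fail when the equation of state changes quickly \cite{WMS}.

Several methods go beyond the power law. The slow-roll expansion is now known at every finite order \cite{Gi}. The general slow-roll approximation admits rapid changes, but is perturbative in their size \cite{gsr,Joy}. The uniform approximation controls the error of the modes, from which the error of the index is estimated \cite{unif}. Scattering theory expresses the spectrum through a Jost function \cite{jost}, and trace identities bound its integrated moments on asymptotically static backgrounds \cite{AS}. To our knowledge, none of these works gives a sharp inequality between the index at a given wavenumber and the equation of state, for changes of arbitrary size and speed.

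In this letter we derive such inequalities. Let $\epsilon=-\dot H/H^2$ and $\ell=\epsilon/(1-\epsilon)$, so that (\ref{old}) reads $1-n_s=2\ell$. For a non-decreasing $\epsilon$ we shall prove that
\begin{equation}\label{intro}
\bar\ell_k+\ell_i\;\le\;1-n_s(k)\;\le\;3\bar\ell_k-\ell_i
\end{equation}
for every $k$. Here $\ell_i$ is the initial value of $\ell$, and $\bar\ell_k$ is an explicit average of $\ell$ after the mode leaves the Hubble radius. The coefficients $1$ and $3$ of $\bar\ell_k$ are optimal. This is a consequence of Eqs.~(\ref{exact}), (\ref{winA}) and (\ref{main}) below, which also cover non-monotonic histories. Along the way we correct the large-scale spectrum of $\dot\theta$ given in \cite{B,MAB}.

\section{Dynamics of the geometrical field}

In RQG the Levi-Civita connection of a background metric $\hat g_{\alpha\beta}$ is displaced by $\theta^\alpha\hat g_{\beta\gamma}$, with $\theta_\alpha=\theta_{,\alpha}$. We take two equations from this formalism \cite{RB,B}. They are the field equation and the variation of the energy density along a co-moving world line:
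\begin{equation}\label{rqg}
\hat\Box\theta=0,\qquad \frac{1}{\hat\rho}\frac{\delta\hat\rho}{\delta S}=-2\dot\theta .
\end{equation}
On a spatially flat FLRW background with scale factor $a(t)$ and $H=\dot a/a$, the Fourier modes of $\theta$ obey
\begin{equation}\label{modes}
\ddot\xi_k+3H\dot\xi_k+\frac{k^2}{a^2}\,\xi_k=0,\qquad
\xi_k\dot\xi_k^*-\dot\xi_k\xi_k^*=\frac{i}{a^3}.
\end{equation}
We work in the Bunch--Davies state. The spectrum of $\dot\theta$ and the frozen spectrum of $\theta$ are
\begin{equation}
{\cal P}_{\dot\theta}(k,t)=\frac{k^3}{2\pi^2}|\dot\xi_k|^2,\qquad
{\cal P}_\theta(k)=\lim_{t\to\infty}\frac{k^3}{2\pi^2}|\xi_k|^2 .
\end{equation}

\section{Inflation with a variable equation of state}

We describe a background with equation of state $\omega=P/\rho$ by
\begin{equation}
\epsilon=\frac32(1+\omega),\qquad \ell=\frac{\epsilon}{1-\epsilon},\qquad \mu=1+\ell=\frac{1}{1-\epsilon}.
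\end{equation}
For a power law, $\ell=1/(p-1)$. We assume that $H$ is positive and continuous, and that $0\le\epsilon<1$, so that the null energy condition holds and the expansion accelerates. The function $\ell(t)$ is only required to have bounded variation. It may be large and it may jump. Integrals with respect to $d\ell$ are Stieltjes integrals over the whole history, taken forward in time.

We also take $\ell=\ell_i$ before some time and $\ell=\ell_f$ after some later time. These two stages define the vacuum and the frozen amplitude. The interval between them can be arbitrarily long, and no constant below depends on its length.

\subsection{Modes of the geometrical field}

Let $z=-k\eta$, where $\eta<0$ is the conformal time, and let a prime denote $d/dz$. Notice that $z$ decreases as time advances. We define
\begin{equation}
x=\frac{k}{aH},\qquad h=\frac1x,\qquad\hbox{so that}\qquad x'=1-\epsilon,\qquad h'=-(1-\epsilon)h^2 .
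\end{equation}
The mode leaves the Hubble radius at the time $t_k$ when $x=1$. With $\xi_k=u/(a\sqrt{2k})$ and $\dot\xi_k=-\sqrt{k/2}\,v/a^2$, the mode equation becomes
\begin{equation}\label{sys}
\Psi'=A\Psi,\qquad \Psi=\begin{pmatrix}u\\ v\end{pmatrix},\qquad
A=\begin{pmatrix}-h&1\\-1&h\end{pmatrix}.
\end{equation}
Eliminating $u=hv-v'$, we obtain
\begin{equation}\label{schr}
v''+(1-U)v=0,\qquad U=\epsilon h^2=\frac{4\pi G\,a^2(\rho+P)}{k^2}.
\end{equation}
The vacuum solution behaves as $v\sim e^{iz}$ for $z\to\infty$, up to a constant phase. Hence ${\rm Im}(v^*v')=1$, which is the normalization in (\ref{modes}).

When $\epsilon$ is constant, the solutions are $(u,v)=\sqrt s\,\big(Z_\nu(s),Z_{\nu-1}(s)\big)$, where $Z$ is a cylinder function, $s=\mu x$ and $\nu=\mu+1/2$. We shall use two solutions of the full problem:
\begin{eqnarray}
\Psi=(u,v)&=&\sqrt{\pi s/2}\,\big({\cal H}^{(1)}_\nu,{\cal H}^{(1)}_{\nu-1}\big)\quad\hbox{in the initial stage},\label{Psi}\\
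\Phi=(u_1,v_1)&=&\sqrt{s}\,\big(J_\nu,J_{\nu-1}\big)\quad\hbox{in the final stage}.\label{Phi}
\end{eqnarray}
The first is the vacuum mode and the second is the real decaying mode. Their Wronskian
\begin{equation}
W[\Phi,\Psi]=v_1u-u_1v=v_1'v-v_1v'
\end{equation}
is independent of time, and we call it $W(k)$. It is nonzero, because $\Psi$ is not a multiple of a real solution.

In the final stage $\Psi$ equals a multiple of $\Phi$ plus $-(\pi/2)W\sqrt s\,(Y_\nu,Y_{\nu-1})$. As $x\to0$ we therefore have $u\propto Wx^{-\mu_f}$ and $v/u\simeq x/(1+\epsilon_f)$. Since $a\propto(aH)^{\mu_f}$ in that stage,
\begin{equation}\label{PW}
{\cal P}_\theta(k)=C\,k^{-2\ell_f}|W(k)|^2,\qquad
\lim_{t\to\infty}(1+\epsilon_f)^2a^4H^2\,{\cal P}_{\dot\theta}(k,t)=k^4\,{\cal P}_\theta(k),
\end{equation}
with $C$ independent of $k$.

For a power law $a=\beta t^p$, this gives ${\cal P}_{\dot\theta}\propto k^{7-2\nu}$ with $\nu=(3p-1)/[2(p-1)]$. Refs.~\cite{B,MAB} give $k^{3-2\nu}$ instead, with a coefficient proportional to the square of
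\begin{equation}
\Gamma(\nu+1)\,b^{\nu+1}+(1-3p)\,\beta\,\Gamma(\nu)\,b^\nu=\beta\,\Gamma(\nu)\,b^\nu\,[\,2\nu(p-1)+1-3p\,],
\end{equation}
where $b=2(p-1)\beta$. This quantity vanishes identically, so that term is absent. The relation (\ref{old}) nevertheless survives if the index is defined in the usual way for a density contrast, whose dimensionless spectrum scales as $k^{n_s+3}$. We adopt this definition. By (\ref{PW}), it amounts to
\begin{equation}\label{ns}
n_s(k)-1=\frac{d\ln{\cal P}_\theta}{d\ln k}.
\end{equation}

\subsection{Exact spectral index}

Let us use $x$ as the independent variable, and regard $\mu$ as a function of $R=1/(aH)$. Then (\ref{sys}) reads
\begin{equation}
\frac{d\Psi_k}{dx}=\mu(x/k)\,A(x)\,\Psi_k ,
\end{equation}
and the wavenumber appears only in $\mu$. We introduce the bilinear form
\begin{equation}\label{Bdef}
B[\Phi,\Psi]=W[\Phi,A\Psi]=u_1u+v_1v-h\,(v_1u+u_1v)=v_1'v'+(1-h^2)\,v_1v .
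\end{equation}
Since $A$ is traceless, $W[A\Phi,\Psi]=-B[\Phi,\Psi]$. For two wavenumbers $k$ and $q$ it follows that
\begin{equation}
\frac{d}{dx}W[\Phi_k,\Psi_q]=\big[\mu(x/q)-\mu(x/k)\big]\,B[\Phi_k,\Psi_q].
\end{equation}
For large $x$ we have $\Psi_q=\Psi_k$ by (\ref{Psi}), so that $W[\Phi_k,\Psi_q]=W(k)$. For small $x$ we have $\Phi_k=\Phi_q$ by (\ref{Phi}), so that $W[\Phi_k,\Psi_q]=W(q)$. We integrate over $x$, write the difference of the two values of $\mu$ as an integral of $d\ell$, and exchange the integrations. As $R$ decreases with time, the result is
\begin{equation}
W(q)-W(k)=-\int d\ell(t)\int_{kR(t)}^{qR(t)}B[\Phi_k,\Psi_q]\,dx .
\end{equation}
The measure $d\ell$ is finite with compact support, and $\Psi_q\to\Psi_k$ uniformly on compact intervals of $x$ when $q\to k$. Hence $dW/d\ln k=-\int xB\,d\ell$. With (\ref{PW}) and (\ref{ns}), we obtain the exact formula
\begin{equation}\label{exact}
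1-n_s(k)=2\ell_i+2\int D_k\,d\ell,\qquad D_k(t)=1+x\,{\rm Re}\,\frac{B[\Phi_k,\Psi_k]}{W(k)} .
\end{equation}
In de Sitter space $v=e^{iz}$ and $v_1\propto\sin z$, so that $D_k=1-\sin(2x)/(2x)$. This is the window of the first-order general slow-roll approximation \cite{gsr,Joy}. In general $D_k$ depends on the whole history. We shall now show that it obeys bounds which do not.

\subsection{The window inside the Hubble radius}

Let $x\ge1$, and define
\begin{equation}
w=\frac{v'}{v},\qquad E=|v'|^2+(1-h^2)|v|^2=\frac{|w|^2+1-h^2}{{\rm Im}\,w}\ge0,
\end{equation}
where we have used ${\rm Im}\,w=1/|v|^2$. Let also $E_1=v_1'^2+(1-h^2)v_1^2$. Direct expansion gives
\begin{equation}
|B|^2+(1-h^2)|W|^2=E_1E,\qquad {\rm Im}(BW^*)=E_1 .
\end{equation}
Therefore $\zeta=B/W$ lies on the circle $|\zeta|^2+1-h^2=E\,{\rm Im}\,\zeta$, whose centre is on the imaginary axis. Its radius bounds $|{\rm Re}\,\zeta|$, so that
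\begin{equation}\label{circle}
|D_k-1|\le x\,\sqrt{E^2/4-1+h^2}.
\end{equation}
It remains to bound $E$. We do this by confining $w$ to invariant discs. Invariant discs for Riccati equations were used in \cite{FS}, and the estimate for monotonic $U$ below is a form of the known bound on Bogoliubov coefficients \cite{V}.

From (\ref{schr}) we find
\begin{equation}
E'=2(1-\epsilon)\,h^2|v|^2\,(h-{\rm Re}\,w).
\end{equation}
In the remote past $E\to2$ and $w=i+O(h^2)$. Thus $E'>0$ and $E<2$ there. Now $E<2$ is equivalent to $|w-i|<h$, which implies ${\rm Re}\,w<h$. Hence $E$ continues to decrease as time advances, and $E<2$ always. By (\ref{circle}),
\begin{equation}\label{in1}
0<D_k<2\qquad (x\ge1).
\end{equation}

A stronger bound holds under the condition
\begin{equation}\label{M}
a^2(\rho+P)\ \hbox{ does not decrease for }\ t\le t_k .
\end{equation}
For a smooth positive $\epsilon$ this means $d\ln\epsilon/d\ln a\ge-2(1-\epsilon)$. It allows any increase of $\epsilon$ and a moderately fast decrease, and it places no restriction on the history after $t_k$.

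For $0\le U\le1$, consider the closed disc
\begin{equation}
\Delta_U=\big\{w:\ |w|^2+1-U\le(2-U)\,{\rm Im}\,w\big\}.
\end{equation}
Its diameter is the segment from $i(1-U)$ to $i$, so that the discs are nested and grow with $U$. When $U$ is constant, $|v'|^2+(1-U)|v|^2$ is conserved, and $w$ cannot leave $\Delta_U$. Suppose then that $U$ is a step function which vanishes in the remote past and does not decrease in time. Initially $w=i$, and by induction over the steps $w\in\Delta_U$ at all times.

Under (\ref{M}), the actual potential is, for $t\le t_k$, the limit in $L^1(dz)$ of such step functions $U_n\le U\le h^2$. The corresponding $v$ and $v'$ converge, by the Volterra equation
\begin{equation}\label{volt}
v(z)=e^{iz}+\int_z^\infty\sin(\tilde z-z)\,U(\tilde z)\,v(\tilde z)\,d\tilde z .
\end{equation}
Each approximation has $w\in\Delta_{U_n}\subset\Delta_{h^2}$, so the limit has $w\in\Delta_{h^2}$. This is the statement $E\le2-h^2$. The square root in (\ref{circle}) is then at most $h^2/2$, and we obtain
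\begin{equation}\label{in2}
|D_k-1|\le\frac{1}{2x}\qquad(x\ge1).
\end{equation}

\subsection{The window outside the Hubble radius}

Let now $x\le1$. We first locate the decaying mode. The ratio $\tau=u_1/v_1$ satisfies
\begin{equation}
\tau'=Q\equiv1-2h\tau+\tau^2,\qquad Q'=-2h'\tau-2(h-\tau)\,Q .
\end{equation}
By (\ref{Phi}), as $x\to0$ we have $\tau/x\to1/(3-\epsilon_f)$ and $Q\to(1-\epsilon_f)/(3-\epsilon_f)>0$. Since $h'<0$, we have $Q'\ge-2(h-\tau)Q$ as long as $\tau>0$. Thus $Q$ and $\tau$ both remain positive as $z$ increases. It follows that $\tau$ stays below the smaller root of $Q$, which is $h-\sqrt{h^2-1}\le x$. In particular, $v_1$ has no zeros for $0<x\le1$.

Moreover, wherever $\tau\le x/3$ we have $\tau'>1/3\ge x'/3$. If $\tau-x/3$ were negative at some point, it would be still more negative at smaller $z$. This is impossible, because it tends to zero as $z\to0$. Hence
\begin{equation}\label{sig}
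\frac13\le\sigma\le1,\qquad \sigma\equiv\frac{\tau}{x}.
\end{equation}

Next we obtain a closed equation for the window. From (\ref{sys}) and (\ref{Bdef}) one finds $d(xB)/dx=u_1u+v_1v$. Substituting $u=\tau v+W/v_1$ and writing $g={\rm Re}(v_1v/W)$, we get
\begin{equation}
D_k=x\tau+xQg,\qquad \frac{dD_k}{dx}=\tau+(1+\tau^2)\,g .
\end{equation}
The vacuum mode enters only through $g$, which can be eliminated. For $f=D_k/x^2$ the result is
\begin{equation}\label{relax}
x\frac{df}{dx}=\frac{c}{Q}\,(f-f_*),\qquad c=4\sigma-1-\tau^2,\qquad f_*=\frac{2\sigma^2}{c}.
\end{equation}
Using (\ref{sig}) and $\tau\le\sigma$, we see that
\begin{equation}
c-2\sigma^2\ge(3\sigma-1)(1-\sigma)\ge0,\qquad 4\sigma^2-c=(2\sigma-1)^2+\tau^2\ge0 .
\end{equation}
Therefore $c>0$ and $1/2\le f_*\le1$. As $x$ decreases, (\ref{relax}) drives $f$ towards $f_*$. Hence $f$ cannot leave any interval that contains both $[1/2,1]$ and the value of $f$ at $x=1$. That value belongs to $(0,2)$ by (\ref{in1}), and to $[1/2,3/2]$ when (\ref{in2}) holds.

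Joining the two regions, we have proved that, for every history,
\begin{equation}\label{winA}
0<D_k<2\min(1,x^2),
\end{equation}
and that, under the condition (\ref{M}),
\begin{equation}\label{winB}
\big|D_k-\min(1,x^2)\big|\le\frac12\min(x^{-1},x^2).
\end{equation}

\subsection{Spectral index and equation of state}

By (\ref{exact}) and (\ref{winA}), the sign of each contribution to the tilt is fixed. An increase of $\omega$ contributes to a red tilt on all scales, and a decrease contributes to a blue one. If $V_+$ and $V_-$ are the total increase and the total decrease of $\ell$, then for every history
\begin{equation}
-4V_-\le1-n_s(k)-2\ell_i\le4V_+ .
\end{equation}

To use (\ref{winB}), we define
\begin{equation}\label{lbar}
\bar\ell_k=\ell_i+\int\min(1,x^2)\,d\ell=\int_0^1\ell\;d(x^2)=2k^2\int_{t_k}^\infty\frac{\epsilon}{a^2H}\,dt ,
\end{equation}
where the second form follows by an integration by parts. This average depends only on the background, and its weight is concentrated in the first e-fold after $t_k$ when $\epsilon$ is small. Under the condition (\ref{M}), Eqs.~(\ref{exact}) and (\ref{winB}) give our main result:
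\begin{equation}\label{main}
\big|\,1-n_s(k)-2\bar\ell_k\,\big|\;\le\;\int\min\left[\frac{aH}{k},\Big(\frac{k}{aH}\Big)^2\right]|d\ell| .
\end{equation}
The right side vanishes for a power law, and we recover (\ref{old}). For a smooth history it is at most $\frac32\sup|d\ell/d\ln(aH)|$, which is of second order in slow roll.

Suppose now that $\epsilon$ does not decrease. Then (\ref{M}) holds for every $k$, because $a^2(\rho+P)\propto\epsilon\,(aH)^2$. The right side of (\ref{main}) is at most $\int\min(1,x^2)\,d\ell=\bar\ell_k-\ell_i$, and this proves (\ref{intro}).

In particular, $n_s(k)<1$ for every $k$, unless the expansion is exactly de Sitter. A sudden rise of $\omega$ can make the index oscillate, but cannot make it blue. Furthermore, $\bar\ell_k\ge\ell(t_k)=-d\ln H(t_k)/d\ln k$, so that ${\cal P}_\theta(k)/H(t_k)$ is a non-increasing function of $k$. In terms of the instantaneous power $p(t)=1/\epsilon(t)$, the relation (\ref{old}) is replaced by
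\begin{equation}\label{pb}
1-n_s(k)\ge\frac{1}{p_i-1}+\frac{1}{p(t_k)-1}.
\end{equation}

Take for instance the value $n_s=0.96$ used in \cite{B}, where it leads to $p=51$. If this value holds at a single wavenumber, then every history with non-decreasing $\epsilon$ satisfies
\begin{equation}
\frac1{75}\le\bar\ell_k\le\frac1{25},\qquad p_i\ge51,\qquad p(t_k)\ge26,\qquad \omega(t_k)\le-\frac{38}{39}\simeq-0.974 .
\end{equation}
Since $D_k>0$, the value $p_i=51$ occurs only for the pure power law.

The initial and final power-law stages can be removed from this monotonic case. Let $\epsilon$ be any non-decreasing function of $N=\ln a$, with $0\le\epsilon\le\epsilon_f<1$, and approximate it by holding it constant outside $|N|\le T$. The potentials $U$ agree for $|N|\le T$ and are uniformly $O(z^{-2})$ in the past. By (\ref{volt}), the modes converge at each fixed time as $T\to\infty$, up to a phase. By (\ref{modes}), $|\xi_k|^2+|a\dot\xi_k/k|^2$ does not increase, so afterwards $|d\xi_k/dN|\le{\rm const}\cdot x$, uniformly in $T$. Since $x$ decays exponentially in $N$, the frozen spectra converge too. Hence (\ref{intro}), integrated in $\ln k$ between any two wavenumbers, holds in the limit.

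\subsection{Optimality of the bounds}

Consider a de Sitter stage followed by a single jump to $\ell_f>0$, and let $x_0$ be the value of $x$ at the jump. At that time $w=i$. With $w_1=v_1'/v_1$, we have
\begin{equation}\label{zeta}
\frac{B}{W}=\frac{w_1w+1-h^2}{w_1-w},
\end{equation}
and (\ref{exact}) gives
\begin{equation}
1-n_s=2\ell_f\left[1-\frac{1}{x_0}\,\frac{w_1}{1+w_1^2}\right],\qquad
w_1=\frac{d}{ds}\ln\big|\sqrt s\,J_{\nu-1}(s)\big|\,\Big|_{s=\mu_fx_0}.
\end{equation}
Between the first two positive zeros of $J_{\nu-1}$, the function $w_1$ takes all real values. These zeros lie at $x_0>1$, because $v_1\ne0$ for $x\le1$. We can thus choose wavenumbers with $x_0>1$ and $w_1=\pm1$. For them $\bar\ell_k=\ell_f$ and
\begin{equation}
1-n_s=\Big(2\mp\frac1{x_0}\Big)\,\bar\ell_k .
\end{equation}
Hence (\ref{main}) is attained, with either sign, for a jump of any size.

The second zero of $J_\lambda$ is $\lambda+O(\lambda^{1/3})$ for large $\lambda$ \cite{NIST}, so that $x_0\to1$ when $\ell_f\to\infty$. The ratio $(1-n_s)/\bar\ell_k$ then tends to $1$ or to $3$, and neither coefficient of $\bar\ell_k$ in (\ref{intro}) can be improved. The lower one is nearly reached by small jumps as well, since the de Sitter window gives the ratio $2-\sin2\simeq1.09$ at $x_0=1$.

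Finally, the null energy condition alone does not make the spectrum red. For a single drop from $\epsilon_i>0$ to zero, we have $w_1=\cot x_0$ and $w=i(1-\epsilon_ih^2/2)+O(h^3)$ at the drop. Eqs.~(\ref{exact}) and (\ref{zeta}) give
\begin{equation}
1-n_s=\epsilon_i\,\frac{\sin2x_0}{x_0}+O(x_0^{-2}),
\end{equation}
which is negative in infinitely many bands of $k$. The monotonicity assumed in (\ref{intro}) therefore cannot be omitted.

\section{Final remarks}

We have extended the relation between the spectral index of the RQG density fluctuations and the expansion of the universe, from power laws to histories with a variable equation of state. The estimate (\ref{main}) holds at each wavenumber and is saturated by explicit backgrounds. For a non-decreasing $\omega$, it fixes $1-n_s$ within a factor of three in terms of the background alone. We have treated $\theta$ as a free field on a given background, as in \cite{B}. We make no statement about the tensor-to-scalar ratio, which depends on the normalization of $\theta$.

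The proofs use only the mode equation (\ref{modes}), which also governs gravitons in general relativity. All the bounds therefore hold with $n_s-1$ replaced by the tensor index $n_T$, independently of RQG. In particular, a non-decreasing $\epsilon$ implies $n_T(k)\le-\epsilon(t_k)/[1-\epsilon(t_k)]$. They also hold for the curvature perturbation of a canonical inflaton, whenever $a\sqrt{2\epsilon}$, regarded as a scale factor in conformal time, satisfies our hypotheses. A natural next step would be to find the optimal window when (\ref{M}) fails, as it does during ultra-slow roll. In that case we have only established (\ref{winA}).

\end{document}
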